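\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\ov{\overline}
\def\la{\lambda}
\def\cI{{\mathcal I}}
\def\cT{{\mathcal T}}
\def\cC{{\mathcal C}}
\def\bi{\overline{\imath}}
\def\bj{\overline{\jmath}}
\newcommand{\db}[2]{\langle #1:#2\rangle}

\begin{document}

\title[An integral basis for the orthogonal group]
{An integral basis of divided bideterminants for the coordinate ring
of the orthogonal group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an explicit basis of the coordinate ring $R[O(n)]$ of the split
orthogonal group over any commutative ring $R$, including $\Z$ and fields of
characteristic 2. It is indexed by pairs of King-Welsh tableaux, as is the
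basis found by Cliff when 2 is invertible. Each basis element is a
bideterminant in which only the factor from the first column has been
modified. The basis gives a bimodule filtration whose factors are tensor
products of induced modules. We also obtain bases for the special orthogonal
group and for the group of orthogonal similitudes.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a commutative ring. The standard bideterminants of Mead [M] and
Doubilet-Rota-Stein [DRS] form a basis of the polynomial ring $R[X(i,j)]$,
and De Concini-Eisenbud-Procesi [DEP] derived from them a $GL(n)$-bimodule
filtration whose factors are tensor products of Schur modules. No hypothesis
on $R$ is needed for this. For the orthogonal group, Cliff [C] proved that
the bideterminants $[S:T]$, with $S$ and $T$ both $O(n)$-standard in the sense
of King-Welsh [KW], form a basis of the coordinate ring, and he gave a
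corresponding filtration. His results are for infinite fields of
characteristic not 2 and for the ring $\Z[1/2]$.

Our aim is to remove the condition that 2 be invertible. Let $O(n)$ be the
orthogonal group scheme of the split quadratic form over $\Z$. To each pair
$S,T$ of $O(n)$-standard tableaux of the same shape we attach, by a closed
formula, a {\em divided bideterminant} $\db ST$. We show that these are a basis
of $R[O(n)]$ for every $n\ge3$ and every commutative ring $R$
(Theorem \ref{basis}). They give a bimodule filtration with factors
$L^\la\otimes{}^\la L$ (Theorem \ref{filtration}), where $L^\la$ restricts
to an induced module of $SO(n)$, or to a sum of two conjugate ones.

A divided bideterminant has one factor for each column, and all the factors
except the first are ordinary minors. (For odd $n$ they are taken in an
orthogonal representation of dimension $n+1$.) The first factor is a divided
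difference of a polynomial whose coefficients are built from Pfaffians and
minors. The shapes also enter our filtration in a different order from that
of [C]. Neither change can be omitted: we show in Section 8 that the standard
bideterminants are never a basis unless 2 is invertible in $R$, and that for
even $n$ the order of [C] produces a factor over $\Z$ which is not a tensor
product.

The straightening algorithm of [C] divides by 2, and we do not use it. We
prove instead that our functions are linearly independent modulo every prime,
by induction along the chain $O(2m)\supset O(2m-2)\supset\cdots$. That they
span then follows from a dimension count over $\C$. The relation between
orthogonal tableaux and such branching goes back to Proctor [Pro].

For the symplectic group, bases and filtrations with no restriction on the
characteristic are due to De Concini [dC], Oehms [O] and Tange [T]. The work
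of Berele [B], Oehms and Tange leads to a basis of the exterior algebra made
of symplectic columns multiplied by divided powers of the symplectic form; see
[T, Section 2]. We use the same vectors with the form replaced by one half of
it. To match them with orthogonal tableaux we use a bijection on lattice
paths. Related bijections, and a form of the triangularity in
Lemma \ref{complement}, appear in the work of Engstr\"om-Sanyal-Stump [ESS] on
lattice path matroids. Cliff's method has recently been extended by Yang [Y]
to rings arising from orthogonal local models, again over $\Z[1/2]$.

For connected reductive groups, filtrations of this kind exist by work of
Donkin and of Koppinen; see [J, II.4.20]. Integral bases of induced modules are
provided by standard monomial theory [LS], [Li], and the coordinate ring has
Lusztig's canonical basis [Lu]. What we add is a basis of the coordinate ring
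given by formulas in the matrix entries and indexed by the King-Welsh
tableaux. We know of no earlier basis of this kind in characteristic 2.

\section{Preliminaries}

Let $n\ge3$, and write $n=2m$ or $n=2m-1$. Put $\ell=\lfloor n/2\rfloor$.
Let $\cI$ be the ordered set $\{\ov1<1<\cdots<\ov\ell<\ell\}$, with a further
largest element $0$ if $n$ is odd. We set $\ov{\bi}=i$ and $\ov0=0$. On the
free $\Z$-module with basis $\{v_i:i\in\cI\}$ we have the quadratic form
$$Q(x)=\sum_{i=1}^{\ell}x_ix_{\bi}+x_0^2,$$
where the last term is omitted if $n$ is even. Let $B$ be its polar form.
With $X=(X(i,j))$ a matrix of indeterminates indexed by $\cI$, the ring
$R[O(n)]$ is the quotient of $R[X(i,j)]$ by the coefficients of
$Q(Xx)-Q(x)$. Thus $R[O(n)]=R\otimes\Z[O(n)]$. For an infinite field of
characteristic not 2 this is the ring studied in [C], after a rescaling of the
basis vectors if $n$ is odd. It is a bimodule, with
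$(g_1fg_2)(x)=f(g_2xg_1)$.

We use the following facts from [Con, Appendix C]. If $n$ is even then $O(n)$
is smooth over $\Z$, and $SO(n)$ is defined by the vanishing of the Dickson
invariant
$$\delta=(1-\det)/2\in\Z[O(n)],$$
an idempotent which gives a homomorphism $O(n)\to\Z/2$. If $n$ is odd then
$O(n)=\mu_2\times SO(n)$, where $\mu_2$ consists of scalars and
$SO(n)=\ker\det$ is smooth. In both cases $\Z[O(n)]$ is torsion-free. So an
identity between integral functions on a product of such groups and tori may
be checked in characteristic 0, and it then holds for points in any ring.

\begin{remark}\label{saturated}
Let $M$ be a torsion-free abelian group. Elements of $M$ which are linearly
independent in $M/pM$ for every prime $p$ are linearly independent in $M$, and
their $\Z$-span is saturated, that is, it is the intersection of $M$ with
their $\Q$-span.
\end{remark}

For a partition $\la$, let $|\la|$ be its size and $\la'_j$ the length of its
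$j$-th column. Tableaux have entries in $\cI$, and $T_j$ is the $j$-th column
of $T$. All our columns are strictly increasing, so we identify them with
subsets of $\cI$. Empty columns on the right are allowed and ignored. We write
$\#C$ for the length of a column $C$, and $[k]$ for the column
$\{1,2,\ldots,k\}$. The minor of $X$ with rows $C$ and columns $D$ is
$[C:D]$, and $[S:T]=\prod_j[S_j:T_j]$.

We recall the definition of [KW], in the form given in [C, Section 2]. Let
$\alpha_i$ and $\beta_i$ count the entries $\le i$ in $T_1$ and $T_2$. A
tableau $T$ of shape $\la$ is $O(n)$-{\em standard}, or simply {\em standard},
if its rows are non-decreasing, $\la'_1+\la'_2\le n$, and the following hold
for $1\le i\le\ell$.
\begin{enumerate}
\item[(OS 1)] $\alpha_i+\beta_i\le2i$.
\item[(OS 2)] If $\alpha_i+\beta_i=2i$, $\alpha_i>\beta_i$,
$T(\alpha_i,1)=i$ and $T(\beta_i,2)=\bi$, then $\bi\in T_1$.
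\item[(OS 3)] If $\alpha_i=\beta_i=i$, $T(i,1)=\bi$ and $T(i,j)=i$, then
$\bi\in T_j$.
\end{enumerate}

From now on all shapes satisfy $\la'_1+\la'_2\le n$. A column, tableau or shape
is {\em short} if it has at most $n/2$ rows, and {\em long} otherwise. For a
column $C$ put
$$C^*=\{c\in\cI:\ov c\notin C\}.$$
Let $T^*$ be obtained from $T$ by replacing $T_1$ with $T_1^*$, and let $\la^*$
be its shape. Put $\hat\la=\la$ if $\la$ is short and $\hat\la=\la^*$ if $\la$
is long.

An element $\tau$ of the diagonal torus of $SO(n)$ multiplies $v_i$ by
$\tau_i$ and $v_{\bi}$ by $\tau_i^{-1}$, for $1\le i\le\ell$. Its characters
are written $\tau^\nu$, $\nu\in\Z^\ell$, and short partitions are regarded as
weights. We write $\mu\unlhd\nu$ if
$\mu_1+\cdots+\mu_i\le\nu_1+\cdots+\nu_i$ for all $i$. The sizes are not
required to be equal.

By Weyl [W, Chapter V], the irreducible $O(n,\C)$-modules $V_\la$ are indexed
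by the shapes $\la$. For short $\la$, the module $V_\la$ is generated by the
vector
$$u_\la=\bigotimes_j(v_1\wedge v_2\wedge\cdots\wedge v_{\la'_j})$$
of weight $\la$, and $V_{\la^*}=V_\la\otimes\det$. The restriction of $V_\la$
to $SO(n,\C)$ is irreducible unless $\la$ has exactly $n/2$ rows. In that case
it is the sum of two irreducible modules of equal dimension, with highest
weights $\la$ and $\la^-=(\la_1,\ldots,\la_{m-1},-\la_m)$. By [KW] and [Pro],
\begin{equation}\label{count}
\dim V_\la=\#\{\hbox{standard tableaux of shape }\la\}.
\end{equation}

\section{Columns and Paths}

In Sections 3, 4 and 5 we take $n=2m$ unless otherwise stated, and write
$G=O(2m)$. For the sake of induction we allow any $m\ge0$.

The {\em path} of a column $C$ is the function
$$h_C(i)=i-\#\{c\in C:c\le i\},\qquad 0\le i\le m,$$
where $h_C(0)=0$. Its $i$-th step goes up if $C$ contains neither of $\bi,i$.
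It goes down if $C$ contains both, and we then say that $i$ is {\em paired} in
$C$. Otherwise the step is {\em flat}, and its {\em label} is whichever of
$\bi,i$ lies in $C$. A column is determined by its path and its labels, and is
short if and only if $h_C(m)\ge0$. An {\em excursion} is a part of a path which
leaves height 0 and ends at the next return to height 0.

\begin{lemma}\label{paths}
Let $T_1,T_2,\ldots$ be columns, with paths $h_1,h_2,\ldots$. They form a
standard tableau if and only if the following hold.
\begin{enumerate}
\item[(a)] $|h_1|\le h_2\le h_3\le\cdots$.
\item[(b)] If $j<k$, and $T_j$ and $T_k$ have flat $i$-th steps with different
labels and with $|h_j(i)|=h_k(i)$, then $\bi\in T_j$, $i\in T_k$ and
$h_k(i)\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The columns form a tableau with non-decreasing rows exactly when, for each
$c\in\cI$, the number of entries $\le c$ in $T_j$ is non-increasing in $j$. For
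$c=i$ this says $h_j(i)\le h_{j+1}(i)$. Granted these inequalities, it fails
for $c=\bi$ exactly when two adjacent columns have flat $i$-th steps at the
same height, labelled $i,\bi$ from left to right.

Condition (OS 1) says $-h_1\le h_2$, and includes $\la'_1+\la'_2\le n$.
Condition (OS 2) forbids flat $i$-th steps of $T_1,T_2$ labelled $i,\bi$ with
$-h_1(i)=h_2(i)>0$. Condition (OS 3) forbids flat $i$-th steps of $T_1,T_j$
labelled $\bi,i$ at height 0.

Finally, assume (a). If two columns have flat $i$-th steps at the same absolute
height, so do all the columns between them; if this height is 0, so do all the
columns to their left. Hence the three prohibitions together amount to (b).
\end{proof}

The column $C^*$ has path $-h_C$ and the same labels as $C$. So $T\mapsto T^*$
is a bijection between the standard tableaux of shapes $\la$ and $\la^*$. This
is also true for odd $n$: by the same proof, standardness is then equivalent
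to (a) and (b) for $i\le\ell$, together with
$\min(\la'_1,n-\la'_1)\ge\la'_2\ge\la'_3\ge\cdots$.

Let $C$ be short. Let $t_i$ be the number of negative excursions of $h_C$ which
end at or before $i$, and put $t(C)=t_m$. Define $C^\circ$ to be the column with
the same labels as $C$ and with path
$$h_{C^\circ}(i)=|h_C(i)|+2t_i.$$
Thus we reflect each negative excursion and then turn its last step upwards.
We have $\#C^\circ=\#C-2t(C)$. If $h_C\ge0$, then $t(C)=0$ and $C^\circ=C$. By
Lemma \ref{paths} this is the case for every column of a standard tableau
except possibly the first.

\medskip
\noindent Example. Let $m=4$ and $C=\{\ov1,1,\ov4,4\}$. The path of $C$ is
$0,-1,0,1,0$. So $t(C)=1$, the path of $C^\circ$ is $0,1,2,3,2$, and
$C^\circ=\{\ov4,4\}$.

\begin{lemma}\label{bijection}
The map $C\mapsto(C^\circ,t(C))$ is a bijection from short columns to pairs
$(J,t)$ with $h_J\ge0$, $t\ge0$ and $\#J+2t\le m$. If $C$ corresponds to
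$(J,t)$, then
\begin{equation}\label{ti}
t_i=\min\bigl(t,\lfloor M_i/2\rfloor\bigr),\quad\hbox{where }
M_i=\min_{j\ge i}h_J(j).
\end{equation}
\end{lemma}
\begin{proof}
Start with $C$. Clearly $M_i\ge2t_i$. If $t_i<t$, then $h_J$ takes the value
$2t_i+1$ one step before the end of the next negative excursion. This proves
(\ref{ti}). So $(J,t)$ determines $|h_C|$ and the negative excursions, and the
map is injective.

Conversely, given $(J,t)$, define $t_i$ by (\ref{ti}) and put
$f(i)=h_J(i)-2t_i\ge0$. The $t_i$ increase weakly from $0$ to $t$. If
$M_i>M_{i-1}$, then $M_{i-1}=h_J(i-1)$ and $M_i=h_J(i)=M_{i-1}+1$. Hence if
$t_i>t_{i-1}$, then $t_i=t_{i-1}+1$, $f(i-1)=1$ and $f(i)=0$. At all other $i$
the steps of $f$ and $h_J$ agree. Reflecting the excursions of $f$ which end at
the jumps of $t_i$ gives the path of the required column.
\end{proof}

Suppose that $F$ is a set of indices paired in $C^\circ$. Let $C^\circ-F$ be
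the result of deleting $\bi,i$ for all $i\in F$. We denote by $C_F$ the short
column corresponding to $(C^\circ-F,\,t(C)+\#F)$. It has the same length and
labels as $C$.

\begin{lemma}\label{lower}
We have $|h_{C_F}|\le|h_C|$. Hence a standard tableau with first column $C$
remains standard when $C$ is replaced by $C_F$.
\end{lemma}
\begin{proof}
It is enough to take $F=\{j\}$. For $i\ge j$, both $h_J(i)$ and $2t_i$ increase
by 2, by (\ref{ti}). For $i<j$, the value $h_J(i)$ is unchanged and $t_i$ does
not decrease. This gives the inequality, and the last statement follows from
Lemma \ref{paths}.
\end{proof}

\section{Divided Bideterminants}

Let $V=\Z^{2m}$. We work in $\bigwedge V$, extending scalars when necessary,
and write the product by juxtaposition. For a column $L$, let $v_L$ be the
product of the $v_c$, $c\in L$, in increasing order. Let $(~,~)$ be the bilinear
form for which the $v_L$ are orthonormal. Then $(v_L,gv_M)=[L:M](g)$, and the
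adjoint of $g$ is its transpose $g^t$. The group $G$ is closed under
transposition, since $g^t=\iota g^{-1}\iota$, where $\iota v_c=v_{\ov c}$.

We need Jacobi's identity for complementary minors, with its sign; compare
[C, Section 4]. Let $\epsilon(L)$ be $-1$ to the number of barred labels of
$L$.

\begin{lemma}\label{jacobi}
On $G$ we have $[L^*:M^*]=\epsilon(L)\epsilon(M)\det\cdot[L:M]$.
\end{lemma}
\begin{proof}
Extend $B$ to $\bigwedge^kV$ by determinants, and define the operator $\star$
by $a\wedge\star b=B(a,b)v_{\cI}$. Then $g\star=\det(g)\star g$ for $g\in G$.
Let $L$ have $s$ labels and $r$ paired indices, so that $k=s+2r$, and put
$\ov L=\{\ov c:c\in L\}$. We have
$$B(v_{\ov L},v_L)=(-1)^r,\qquad
v_{\ov L}v_{L^*}=(-1)^{s(s-1)/2}\epsilon(L)v_{\cI}.$$
Hence $\star v_L=(-1)^{k(k-1)/2}\epsilon(L)v_{L^*}$, and the result follows.
\end{proof}

For $a$ of degree 2, write $a^{(t)}=a^t/t!$ and $e^a=\sum_ta^{(t)}$. The
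coefficients of $a^{(t)}$ are Pfaffians in those of $a$, so no denominators are
introduced. Put
$$z_i=v_{\bi}v_i,\qquad z=z_1+\cdots+z_m,\qquad\theta=z/2,$$
$$\omega=-\sum_{c<d}\Bigl(\sum_{j=1}^mX(c,j)X(d,\bj)\Bigr)v_cv_d.$$
The coefficient of $v_cv_d$ in $Xz$ is
$\sum_j(X(c,\bj)X(d,j)-X(c,j)X(d,\bj))$. On $G$, the same sum with a plus sign
is 1 if $c=\ov d$ and 0 otherwise. Therefore
\begin{equation}\label{cocycle}
g\theta=\theta+\omega(g),\qquad g\in G.
\end{equation}
So although $\theta$ is not integral, it is moved by an integral amount. For a
short column $C$, define
$$w_C=\theta^{(t(C))}v_{C^\circ}.$$
We would like to use the functions $(w_C,gw_D)$ in place of minors. They need
not be integral, but they can be corrected by smaller terms, as follows.

Let $C$ and $D$ be short columns of the same length, and put $s=t(C)$,
$t=t(D)$. Define a polynomial in $y$, with coefficients in $\Z[X(i,j)]$, by
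$$\Psi(y)=\sum_j\Psi_jy^j=
\bigl(e^zv_{C^\circ},\,e^{y\omega}\,(Xv_{D^\circ})\bigr).$$
Divide $\Psi(y)$ by $(2-y)^s$, with remainder. The {\em divided minor}
$\db CD$ is the coefficient of $y^t$ in the quotient. Explicitly,
$\db CD=\Psi_t$ if $s=0$, and
\begin{equation}\label{divided}
\db CD=(-1)^s\sum_{j\ge s+t}\binom{j-t-1}{s-1}2^{j-s-t}\Psi_j
\qquad\hbox{if }s\ge1.
\end{equation}
If $s=t=0$, this is the minor $[C:D]$. For long columns we put
$\db CD=\delta\cdot\db{C^*}{D^*}$. The {\em divided bideterminant} of two
standard tableaux of the same shape is
$$\db ST=\prod_j\db{S_j}{T_j}=\db{S_1}{T_1}\prod_{j\ge2}\,[S_j:T_j]
\ \in\Z[G].$$

\begin{lemma}\label{top}
Let $C$ and $D$ be short columns of length $k$. In $\Q[G]$, the difference
$\db CD-(w_C,gw_D)$ is a linear combination of functions $[L:M]$ and
$\det\cdot[L:M]$ with $\#L<k$.
\end{lemma}
\begin{proof}
Put $I=C^\circ$ and $J=D^\circ$. By (\ref{cocycle}), on $G$ we have
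\begin{equation}\label{psi}
\Psi(y)=\sum_L\phi_L(y)\,\bigl(v_L,g(e^{y\theta}v_J)\bigr),\qquad
\phi_L(y)=(e^zv_I,e^{-y\theta}v_L).
\end{equation}
The term indexed by $L$ is a combination of minors of size $\#L$, and it is
divisible by $y^j$ if $\#L=\#J+2j$. Since $k=\#J+2t=\#I+2s$, it follows that
$$\Psi_0,\ \ldots,\ \Psi_{t-1},\quad\hbox{and}\quad\Psi_t-2^s(w_C,gw_D)$$
are combinations of minors of size less than $k$.

Next, $e^z=\prod_i(1+z_i)$ and $e^{-y\theta}=\prod_i(1-yz_i/2)$. So $\phi_L=0$
unless $L$ and $I$ have the same labels, and $\phi_L$ has a factor $1-y/2$ for
each $i$ such that neither $L$ nor $I$ meets $\{\bi,i\}$. Suppose that
$\phi_L\ne0$ and that there are $q$ such $i$. Any other $i$ for which $L$
misses $\{\bi,i\}$ is paired in $I$. Hence
$$2m-\#L\le\#I+2q.$$
If $q<s$, the right side is less than $k$. If $q\ge s$, then $(2-y)^s$ divides
$\phi_L$. So the remainder $r(y)$ of $\Psi(y)$ on division by $(2-y)^s$
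involves only minors of size greater than $2m-k$. By Lemma \ref{jacobi}, these
are $\pm\det$ times minors of size less than $k$.

Now expand the quotient $(2-y)^{-s}(\Psi(y)-r(y))$ as a power series in $y$.
The coefficient of $y^t$ is $2^{-s}\Psi_t$ plus a rational combination of
$\Psi_0,\ldots,\Psi_{t-1}$ and the coefficients of $r(y)$.
\end{proof}

\noindent Example. Let $m\ge2$ and $C_0=\{\ov1,1\}$, so that $C_0^\circ$ is
empty and $w_{C_0}=\theta$. For any other column $\{c<d\}$ of length 2,
$$\db{\{c,d\}}{C_0}=-\sum_{j=1}^mX(c,j)X(d,\bj).$$
For $C=D=C_0$ we have $\Psi(0)=1$, and (\ref{psi}) gives $\Psi(2)=\det$. This
yields the integral formula
$\delta=-\sum_{j\ge1}2^{j-1}(z^{(j)},\omega^{(j)})$, and
\begin{equation}\label{dickson}
\db{C_0}{C_0}=\frac{\delta+(z,\omega)}2
=\frac12\Bigl(\delta-\sum_{i,j=1}^mX(\bi,j)X(i,\bj)\Bigr).
\end{equation}
The integrality of this function is Dickson's formula for $\delta$ in
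characteristic 2.

\medskip
For a short column $C$ of length $k$, and a short standard tableau $T$, put
$$p_C(g)=(v_{[k]},gw_C),\qquad p_T=\prod_jp_{T_j}.$$
Since $v_{[k]}$ is orthogonal to all multiples of $\theta$, equation
(\ref{cocycle}) gives
$$p_C=\bigl(v_{[k]},\,\omega^{(t(C))}(Xv_{C^\circ})\bigr)=\db{[k]}C\in\Z[G].$$

An expression $\tau^\nu f+\cdots$ will mean that all the omitted characters
of the torus are strictly below $\nu$ in the order $\unlhd$.

\begin{lemma}\label{leading}
Let $S$ and $T$ be standard of short shape $\la$. As integral functions of
$x,g\in G$ and of $\tau$ in the torus,
$$\db ST(x\tau g)=\tau^\la\,p_S(x^t)\,p_T(g)+\cdots.$$
If $\la$ has fewer than $m$ rows, this remains true on the subtorus
$\tau_m=1$, with weights in $\Z^{m-1}$.
\end{lemma}
\begin{proof}
It suffices to treat columns $C,D$ of length $k$, over $\Q$. If $\#L\le k$,
the weight of $v_L$ is $\unlhd(1^k)$, with equality only for $L=[k]$. For $k<m$
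this is still so when the last coordinate is dropped. By the Binet-Cauchy
formula, the correction terms in Lemma \ref{top} contribute only lower
characters, while
$$(w_C,x\tau gw_D)=\tau^{(1^k)}(w_C,xv_{[k]})(v_{[k]},gw_D)+\cdots.\qedhere$$
\end{proof}

For short $\la$, let $T^\la$ be the standard tableau whose $i$-th row is filled
with $i$. (This is not the basic tableau of [C]; compare [Y].) Since
$\omega(x\tau)=\omega(x)$, we have
$\db T{T^\la}(x\tau)=\tau^\la\db T{T^\la}(x)$. Taking $g=1$ in the lemma, we
get the second of the equations
\begin{equation}\label{onesided}
\db{T^\la}T(x)=p_T(x),\qquad\db T{T^\la}(x)=p_T(x^t).
\end{equation}

The powers of 2 in the next lemma are what make the induction in Section 5
work in characteristic 2. Let $\eta(C)$ be $-1$ to the number of barred
entries of $C^\circ$.

\begin{lemma}\label{complement}
Let $C$ be a short column of length $k$, and $t=t(C)$. In $\Q[G]$,
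$$\bigl(v_{[k]^*},\,g(\theta^{(t+m-k)}v_{C^\circ})\bigr)=
2^{k-m}\eta(C)\det(g)\sum_F(-2)^{\#F}p_{C_F}(g),$$
where $F$ runs over the subsets of the set $P$ of indices paired in $C^\circ$.
\end{lemma}
\begin{proof}
The vector $z^{(t+m-k)}v_{C^\circ}$ is the sum of the $v_L$ such that $L$ has
length $2m-k$, has the same labels as $C$, and has every index of $P$ paired.
The corresponding $L^*$ are the columns of length $k$ with these labels in
which no index of $P$ is paired. By inclusion and exclusion,
$$\sum_Lv_{L^*}=\sum_{F\subseteq P}(-1)^{\#P-\#F}z^{(t+\#F)}v_{C^\circ-F}
=(-1)^{\#P}2^t\sum_F(-2)^{\#F}w_{C_F}.$$
Now apply Lemma \ref{jacobi}, noting that $\epsilon(L)(-1)^{\#P}=\eta(C)$, and
divide by $2^{t+m-k}$.
\end{proof}

\section{Main Technical Result}

Let $K$ be an algebraically closed field of any characteristic. Let
$\sigma\in G(\Z)$ interchange $v_m$ and $v_{\ov m}$ and fix the other basis
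vectors; then $\delta(\sigma)=1$. Put $u=v_m-v_{\ov m}$, and
$$H=\{x\in G(K):xu=u,\ \delta(x)=0\}.$$
If $\la$ has $m$ rows and $e\in\{0,1\}$, let $\cT_e(\la)$ consist of the
standard tableaux $T$ of shape $\la$ such that either the last excursion of
$h_{T_1}$ is positive, or $h_{T_1}=0$ and the number of barred entries of $T_1$
is congruent to $e$ modulo 2.

\begin{theorem}\label{main}
Each of the following families of functions is linearly independent over $K$.
\begin{enumerate}
\item[(i)] The $p_T$ on $G(K)$, where $T$ is short and standard.
\item[(ii)] The $p_T$ on $H$, where $T$ is standard, has fewer than $m$ rows,
and has no entry $m$.
\item[(iii)] The $p_T$ on $\{g\in G(K):\delta(g)=e\}$, where
$T\in\cT_e(\la)$.
\end{enumerate}
\end{theorem}

Part (i) will give the basis for even $n$, and part (ii) the basis for odd $n$.
Part (iii) is needed only for $SO(2m)$.

Before the proof we describe the passage from $m$ to $m-1$. We regard
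$G'=O(2m-2)$ as the subgroup of $G$ fixing $v_m$ and $v_{\ov m}$, and write
$V'$, $\theta'$ and $p'$ for the objects attached to it. Call a short column
$C$ {\em exceptional} if $h_C(m-1)<0$. This means that $\#C=m$ and that the
last step of $C$ ends a negative excursion.

If $C$ is not exceptional, let $E(C)=C\cap\{\ov m,m\}$ and
$C'=C\setminus E(C)$. If $C$ is exceptional, first reflect its last excursion,
keeping the labels, and then apply the same definition; in this case
$E(C)=\{\ov m,m\}$. In both cases $C'$ is a short column for $G'$. We have
$(C')^\circ=C^\circ\setminus\{\ov m,m\}$, and $t(C')$ is $t(C)-1$ or $t(C)$
according as $C$ is exceptional or not. Define the minor
$$c_C=\bigl[\,[\#C]:[\#C']\cup E(C)\,\bigr].$$

\begin{lemma}\label{branch}
As integral functions of $x\in G$, $g'\in G'$ and $\tau$ in the torus of $G'$,
$$p_C(x\tau g')=\tau^{(1^{\#C'})}c_C(x)\,\varphi_C+\cdots.$$
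Here $\varphi_C=p'_{C'}(g')$ if $C$ is not exceptional. If $C$ is exceptional,
then
\begin{equation}\label{phi}
\varphi_C=\frac{1+\chi}2\,p'_{C'}(g')
-\chi\sum_{F\ne\emptyset}(-2)^{\#F-1}p'_{(C')_F}(g'),
\end{equation}
where $\chi=\eta(C)\det(xg')$, and $(1+\chi)/2$ stands for the integral
function $1-\delta(xg')$ or $\delta(xg')$, according as $\eta(C)$ is $1$ or
$-1$.
\end{lemma}
\begin{proof}
We may work over $\Q$. Let $k=\#C$ and $t=t(C)$. We must find the component of
highest weight of $g'w_C$, for the torus of $G'$, and apply to it the linear
form $w\mapsto(v_{[k]},xw)$.

If $C$ meets $\{\ov m,m\}$, then $C$ is not exceptional and
$w_C=w_{C'}v_{E(C)}$. The highest component is
$p'_{C'}(g')v_{[\#C']}v_{E(C)}$, as required. Otherwise
\begin{equation}\label{split}
w_C=\theta'^{(t)}v_{C^\circ}+\tfrac12z_m\theta'^{(t-1)}v_{C^\circ},
\end{equation}
where the second term is absent if $t=0$. If $k<m$, the first term is $w_{C'}$,
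and the second contributes only weights $\unlhd(1^{k-2})$. This proves the
lemma when $C$ is not exceptional.

If $C$ is exceptional, then $k=m$ and the second term in (\ref{split}) is
$\frac12z_mw_{C'}$. Its contribution is
$$\tau^{(1^{m-2})}\tfrac12c_C(x)p'_{C'}(g')+\cdots.$$
The first term lies in $\bigwedge^mV'$, whose weights are those of
$\bigwedge^{m-2}V'$. The highest of these is $(1^{m-2})$, and its weight space
is spanned by $v_N$, where $N=[m-2]\cup\{\ov{m-1},m-1\}$. By Lemma
\ref{jacobi} for $G$, we have $[[m]:N](x)=\det(x)c_C(x)$. By Lemma
\ref{complement} for $G'$ and $C'$,
$$\bigl(v_N,g'(\theta'^{(t)}v_{C^\circ})\bigr)=
\tfrac12\eta(C)\det(g')\sum_F(-2)^{\#F}p'_{(C')_F}(g').$$
Adding the two contributions gives (\ref{phi}).
\end{proof}

We shall evaluate the $c_C$ at the following matrices. Given
$a_1,\ldots,a_{m-1}$ and $b_1,\ldots,b_{m-1}$, define $x=x(a,b)$ by
$$xv_m=v_m+\sum_{i<m}a_iv_i,\qquad xv_{\ov m}=v_{\ov m}+\sum_{i<m}b_iv_i,$$
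$$xv_i=v_i,\qquad xv_{\bi}=v_{\bi}-a_iv_{\ov m}-b_i\,xv_m\qquad(1\le i<m).$$
One checks on the basis vectors that $x$ preserves $Q$ and $B$. It is unipotent
over $\Z[a,b]$, so $\delta(x)=0$. Set $a_m=1$ and $b_m=0$. For a short column
$C$ of length $k$,
\begin{equation}\label{values}
c_C(x(a,b))=\begin{cases}
1&\hbox{if }E(C)=\emptyset,\\
b_k&\hbox{if }E(C)=\{\ov m\},\\
a_k&\hbox{if }E(C)=\{m\},\\
b_{k-1}a_k-a_{k-1}b_k&\hbox{if }E(C)=\{\ov m,m\}.
\end{cases}
\end{equation}
At $x(a,b)\sigma$ we get the same values with $a$ and $b$ interchanged.

\begin{proof}[Proof of Theorem \ref{main}]
(i) We use induction on $m$, the case $m=0$ being trivial. Suppose that
$\sum_T\xi_Tp_T=0$ is a non-trivial relation. Since
$p_T(\tau g)=\tau^\la p_T(g)$ for $T$ of shape $\la$, we may assume that all
the $T$ have the same shape $\la$.

Let $T'$ have columns $(T_j)'$. Passing from $T$ to $T'$ does not change the
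absolute heights or the labels up to step $m-1$. So $T'$ is short and standard
for $G'$, by Lemma \ref{paths}. Choose $\mu$ maximal for $\unlhd$ among the
shapes of the $T'$ with $\xi_T\ne0$. From now on we consider only those $T$ for
which $T'$ has shape $\mu$. Evaluate the relation at $x\tau g'$ and take the
coefficient of $\tau^\mu$. By Lemma \ref{branch},
\begin{equation}\label{rel1}
\sum_T\xi_Tc_T(x)\varphi_T=0,\qquad
c_T=\prod_jc_{T_j},\quad\varphi_T=\prod_j\varphi_{T_j}.
\end{equation}
Note that $\varphi_T$ depends on $x$ only through $\delta(x)$.

The sizes $\#E(T_j)=\la'_j-\mu'_j$ are now fixed. Let $d_k$ be the number of
columns of length $k$ with $\#E(T_j)=1$, and let $f_k$ be the number of these
with $E(T_j)=\{\ov m\}$. By Lemma \ref{paths}(b), the vector
$f(T)=(f_1,\ldots,f_m)$ determines all the $E(T_j)$, and $f_m$ is $0$ or $d_m$.
By (\ref{values}),
$$c_T(x(a,b))=\Delta\prod_{k=1}^mb_k^{f_k}a_k^{d_k-f_k},\qquad
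c_T(x(a,b)\sigma)=\pm\Delta\prod_{k=1}^ma_k^{f_k}b_k^{d_k-f_k},$$
where $\Delta$ is a non-zero polynomial over $K$, and $\Delta$ and the sign
depend only on $\la$ and $\mu$. Recall that $a_m=1$ and $b_m=0$. Cancelling
$\Delta$ and comparing monomials in (\ref{rel1}), we find for each $f$ that
\begin{equation}\label{rel2}
\sum_{f(T)=f}\xi_T\varphi_T=0\qquad
\begin{cases}\hbox{for }\delta(x)=0,&\hbox{if }f_m=0,\\
\hbox{for }\delta(x)=1,&\hbox{if }f_m=d_m.\end{cases}
\end{equation}
Fix an $f$ for which some $\xi_T$ in this sum is non-zero.

Only the first column of $T$ can be exceptional, and then $\la'_1=m$ and
$\mu'_1=m-2$. Suppose first that these two equations do not both hold. Then
$\varphi_T=p'_{T'}(g')$, and $T$ is determined by $f$ and $T'$. So
(\ref{rel2}) contradicts the induction hypothesis.

Now suppose that $\la'_1=m$ and $\mu'_1=m-2$. Then $d_m=0$, so (\ref{rel2})
holds for both values of $\delta(x)$. For every $g'$ we may therefore prescribe
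the value $e\in\{0,1\}$ of $\delta(xg')$. For each $e$, equation (\ref{rel2})
becomes a relation with constant coefficients among functions $p'_U$ on all of
$G'(K)$. The $U$ are standard, by Lemma \ref{lower}, so by induction all the
coefficients are zero.

Among the $T'$ with $\xi_T\ne0$ and $f(T)=f$, choose $U$ with $\#U_1^\circ$ as
large as possible. At most two tableaux $T$ have $f(T)=f$ and $T'=U$: one,
$T^+$, whose first column is not exceptional, and one, $T^-$, whose first
column is. The terms with $F\ne\emptyset$ in (\ref{phi}) cannot contribute to
the coefficient of $p'_U$, since $((C')_F)^\circ$ is shorter than
$(C')^\circ$. So this coefficient is $\xi_{T^+}$ for one value of $e$, and
$\xi_{T^+}+\xi_{T^-}$ for the other. Hence $\xi_{T^+}=\xi_{T^-}=0$, contrary to
the choice of $U$.

(ii) Let $\sigma_0\in G(\Z)$ send $v_m$ to $-v_{\ov m}$ and $v_{\ov m}$ to
$-v_m$, and fix $V'$. Then $\sigma_0u=u$, $\delta(\sigma_0)=1$, and
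$p_T(\sigma_0g)=p_T(g)$ for the tableaux in question. So a relation on $H$
holds on the whole stabilizer of $u$ in $G(K)$. Using the torus of $G'$, we may
assume that the relation involves a single shape $\la$.

Take $x=x(a,b)$ with $a_i=b_i=1$ for $i<m$. Then $x\tau g'$ fixes $u$, so
(\ref{rel1}) holds for this $x$. No column is exceptional, $c_T(x)=1$, and $T$
is determined by $\la$ and $T'$. So the result follows from (i) for $G'$.

(iii) We again use induction on $m$. For $m=0$, the set $\cT_1$ is empty and
$\cT_0$ consists of the empty tableau. In general the argument for (i) gives
(\ref{rel2}), for those $g'$ with $\delta(xg')=e$. No tableau in $\cT_e(\la)$
has an exceptional column, so $\varphi_T=p'_{T'}(g')$ and $T$ is determined by
$f$ and $T'$.

If $\mu'_1=m-2$, both values of $\delta(x)$ are available, so (\ref{rel2})
holds for all $g'$ and we apply (i) for $G'$. If $\mu'_1=m-1$, the last step of
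$T_1$ is flat. When $f_m=0$ we get a relation on $\delta(g')=e$, with each
$T'\in\cT_e(\mu)$. When $f_m=d_m$ we get one on $\delta(g')=1-e$, with each
$T'\in\cT_{1-e}(\mu)$. In both cases induction applies.
\end{proof}

\section{Odd Dimension}

Let $n=2m-1$, and keep the notation $G=O(2m)$. We identify the quadratic
module of rank $n$ with
$$V_0=u^\perp=V'\oplus\Z v_0\subset V,\qquad v_0=v_m+v_{\ov m}.$$
For $g\in O(n)$, let $\rho(g)$ act as $g$ on $V_0$ and as $\det g$ on $u$. This
defines a homomorphism $O(n)\to SO(2m)$ over $\Z[1/2]$. The following lemma is
well known.

\begin{lemma}\label{rho}
The homomorphism $\rho$ is defined over $\Z$. For an algebraically closed field
$K$ we have $\rho(SO(n,K))=H$, and $H$ is closed under transposition.
\end{lemma}
\begin{proof}
We have $\rho(g)v_m=\det(g)v_m+\frac12(gv_0-\det(g)v_0)$. Over a ring in which
$2=0$, the vector $v_0$ spans the radical of $B$ on $V_0$. On the quotient by
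this radical, $g$ preserves a unimodular alternating form, so has determinant 1.
Hence $gv_0\equiv\det(g)v_0$ modulo 2, which proves the first statement.

Clearly $\rho(SO(n,K))\subseteq H$. An element $x\in H$ preserves $u^\perp$ and
acts trivially on the quotient by it, so restricts to some $g\in SO(n,K)$. Then
$\rho(g)^{-1}x$ fixes $V'$ and $v_0$, so is $1$ or $\sigma$. Its Dickson
invariant is 0, so it is 1. The last statement holds since
$x^t=\iota x^{-1}\iota$ and $\iota u=-u$.
\end{proof}

Replacing the letter $0$ by $\ov m$ identifies the short $O(n)$-standard
tableaux with the tableaux of Theorem \ref{main}(ii), since (OS 2) and (OS 3)
are vacuous for $i=m$ when the letter $m$ is absent. With this identification,
define
$$\db ST(g)=\begin{cases}
\db ST_{O(2m)}(\rho(g))&\hbox{if $S$ and $T$ are short},\\
\det(g)\,\db{S^*}{T^*}(g)&\hbox{if $S$ and $T$ are long}.
\end{cases}$$
For $j\ge2$, the $j$-th factor is thus the minor with rows $S_j$ and columns
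$T_j$ of the matrix obtained from $X$ by replacing $X(i,0)$ with $X(i,0)/2$ for
$i\ne0$, and $X(0,0)$ with $(X(0,0)+\det)/2$. When $n$ is odd we write $p_T(g)$
and $p_T(g^t)$ for $p_T(\rho(g))$ and $p_T(\rho(g)^t)$. Lemma \ref{leading} and
equation (\ref{onesided}) then hold on $O(n)$.

Let $\zeta\in\mu_2$ be a scalar. Since $\omega$ is quadratic in $X$ and
$\rho(\zeta g)=\zeta\rho(g)$, we have, for either parity of $n$ and for $S,T$
of shape $\la$,
\begin{equation}\label{parity}
\db ST(\zeta g)=\zeta^{|\la|}\db ST(g).
\end{equation}

\section{The Basis and the Filtration}

Now let $n\ge3$ be arbitrary. Let $\pi$ be a finite set of short partitions
which is closed downwards under $\unlhd$. Let $\cC_\pi\subset\C[O(n)]$ be the
span of the matrix coefficients of the $V_\la$ with $\hat\la\in\pi$, and put
$A_\pi=\Z[O(n)]\cap\cC_\pi$.

\begin{theorem}\label{basis}
For every commutative ring $R$, the divided bideterminants $\db ST$, where $S$
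and $T$ are $O(n)$-standard of the same shape, form a basis of $R[O(n)]$. Those
whose shape $\la$ satisfies $\hat\la\in\pi$ form a $\Z$-basis of $A_\pi$.
\end{theorem}
\begin{proof}
We first prove linear independence over an algebraically closed field $K$.

Let $n$ be even. Given a non-trivial relation, choose $\la$ maximal for
$\unlhd$ among the $\hat\mu$, where $\mu$ runs over the shapes which occur.
Evaluate at $x\tau g$ and take the coefficient of $\tau^\la$. By Lemma
\ref{leading},
$$\sum_{S,T}\bigl(\xi_{S,T}+\xi^*_{S,T}\,\delta(xg)\bigr)p_S(x^t)p_T(g)=0,
\qquad x,g\in G(K).$$
Here $S$ and $T$ have shape $\la$, and $\xi_{S,T}$, $\xi^*_{S,T}$ are the
coefficients of $\db ST$, $\db{S^*}{T^*}$; the $\xi^*_{S,T}$ are omitted if
$\la$ has $m$ rows. If $\la$ has fewer than $m$ rows, replacing $g$ by
$\sigma g$ changes $\delta(xg)$ but not $p_T(g)$, so the equation holds with
either constant $0$ or $1$ in place of $\delta(xg)$. In both cases Theorem
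\ref{main}(i), applied in each variable, shows that all these coefficients
vanish. This is a contradiction.

Let $n$ be odd, so that $K[O(n)]=K[\mu_2]\otimes K[SO(n)]$, where $K[\mu_2]$
has basis $1,\zeta$. For short $S$ and $T$, let $f$ be the restriction of
$\db ST$ to $SO(n)$. By (\ref{parity}), the elements $\db ST$ and
$\db{S^*}{T^*}$ are $1\otimes f$ and $\zeta\otimes f$ in some order. It
therefore suffices to prove that the $f$ are independent. Taking the
coefficient of $\tau^\la$ as before gives
$\sum\xi_{S,T}p_S(x^t)p_T(g)=0$ for $x,g\in SO(n,K)$, and we conclude by Lemma
\ref{rho} and Theorem \ref{main}(ii).

Now let $S$ and $T$ have shape $\la$, with $\hat\la\in\pi$. By Lemma \ref{top},
$\db ST$ is a sum of matrix coefficients of modules all of whose weights are
$\unlhd\hat\la$, namely tensor products of exterior powers and $\det$. A
constituent $V_\mu$ of such a module has $\hat\mu$ as a weight, so
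$\hat\mu\in\pi$. Thus $\db ST\in A_\pi$. By (\ref{count}), the number of these
elements is
$$\sum_{\hat\la\in\pi}(\dim V_\la)^2=\dim\cC_\pi.$$
So they span $\cC_\pi$, and by Remark \ref{saturated} they are a $\Z$-basis of
$A_\pi$. By complete reducibility $\C[O(n)]$ is the union of the $\cC_\pi$.
This proves the theorem for $R=\Z$, and the general case follows by base
change.
\end{proof}

For short $\la$, let $L^\la$ and ${}^\la L$ be the $R$-spans of the
$\db{T^\la}T$ and of the $\db T{T^\la}$ respectively, where $T$ is standard of
shape $\la$. For long $\la$, put $L^\la=\det\cdot L^{\la^*}$ and
${}^\la L=\det\cdot{}^{\la^*}\!L$. These are free $R$-modules of rank
$\dim V_\la$.

Let $\nabla(\la)$ denote the $SO(n)$-module of highest weight $\la$ induced
from a Borel subgroup. Over $\Z$ it is free, its rank is given by Weyl's
formula, and its formation commutes with base change [J, II.8.8].

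In the next two proofs we may take $R=\Z$, since every module involved is a
direct summand of $\Z[O(n)]$ as an abelian group, or a quotient of two such.
As $O(n)$ is flat over $\Z$, the stability of a saturated subgroup, and the
equivariance of a map of torsion-free modules, can be checked over $\C$.

\begin{prop}\label{schur}
The modules $L^\la$ and ${}^\la L$ are left and right $O(n)$-submodules of
$R[O(n)]$. As an $SO(n)$-module, $L^\la$ is isomorphic to
$\nabla(\la)\oplus\nabla(\la^-)$ if $\la$ has exactly $n/2$ rows, and to
$\nabla(\hat\la)$ otherwise.
\end{prop}
\begin{proof}
We may assume that $\la$ is short. Over $\C$, the $p_T$ lie in the left module
of functions $g\mapsto(g^tu_\la,w)$, where
$w\in\bigotimes_j\bigwedge^{\la'_j}V$. (For odd $n$ read $\rho(g)$ for $g$.)
This module has dimension $\dim V_\la$, so it is spanned by the $p_T$. Hence
$L^\la$ is a submodule. By (\ref{onesided}) and transposition, so is
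${}^\la L$.

Let $\mathbb B$ be the Borel subgroup of $SO(n)$ containing the diagonal torus
and opposite to the one which preserves the lines spanned by the $v_{[k]}$.
Then $p_T(bg)=\la(b)p_T(g)$ for $b\in\mathbb B$. So the restrictions of the
$p_T$ to $SO(n)$ lie in $\nabla(\la)$. If $\la$ has fewer than $n/2$ rows,
these restrictions are independent modulo every prime. For odd $n$ this is
Theorem \ref{main}(ii), and for even $n$ it follows from Theorem \ref{main}(i),
since $p_T(\sigma g)=p_T(g)$. Their number is the rank of $\nabla(\la)$, so
they are a basis of it.

If $\la$ has $n/2$ rows, the same argument shows that the $p_T$ are a basis of
the module induced from $\mathbb B$ to $O(n)$. The two components of $O(n)$
split this module into $\nabla(\la)$ and its twist by $\sigma$, which is
$\nabla(\la^-)$.
\end{proof}

List the short partitions in any sequence which refines $\unlhd$, and insert
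each long partition $\la$ immediately after $\la^*$. Denote the resulting total
order by $\le$. Let $A(\le\la)$ and $A(<\la)$ be the $R$-spans of the basis
elements of shapes $\le\la$ and $<\la$.

\begin{theorem}\label{filtration}
For every commutative ring $R$, the $A(\le\la)$ form an exhaustive filtration
of $R[O(n)]$ by $O(n)$-sub-bimodules, and there are bimodule isomorphisms
$$\Phi:L^\la\otimes_R{}^\la L\to A(\le\la)/A(<\la).$$
For short $S$ and $T$, the map $\Phi$ sends $\db{T^\la}T\otimes\db S{T^\la}$
to the class of $\db ST$. If $\la^*$ is long, the map for $\la^*$ sends
$\det\cdot\db{T^\la}T\otimes\det\cdot\db S{T^\la}$ to the class of
$\db{S^*}{T^*}$.
\end{theorem}
\begin{proof}
The maps take bases to bases, so we need only check stability and
equivariance, over $\C$. Let $\la$ be short and let $\pi$ be the set of short
partitions preceding it. By Theorem \ref{basis}, $A(<\la)=\cC_\pi$ and
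$A(\le\la^*)=\cC_{\pi\cup\{\la\}}$, and these are bimodules.

For $f\in A(\le\la^*)$, let $\kappa(f)(x,g)$ be the coefficient of $\tau^\la$
in $f(x\tau g)$. The map $\kappa$ is a bimodule homomorphism, where we
translate $x$ on the left and $g$ on the right. By Lemma \ref{leading} it
vanishes on $A(<\la)$, and for $S,T$ of shape $\la$,
$$\kappa\db ST=p_S(x^t)p_T(g).$$
If $\la^*\ne\la$, then $\kappa\db{S^*}{T^*}$ is this function multiplied by
$(1-\det x\det g)/2$ for even $n$, and by $\det x\det g$ for odd $n$. As in the
proof of Theorem \ref{basis}, all these images are linearly independent. So
$\kappa$ is injective on $A(\le\la^*)/A(<\la)$.

The image of $A(\le\la)/A(<\la)$ is $L^\la\otimes{}^\la L$, which is a bimodule
by Proposition \ref{schur}. Hence $A(\le\la)$ is a bimodule, and $\Phi$ is
equivariant, being the inverse of $\kappa$. Modulo this image,
$\kappa\db{S^*}{T^*}$ is a fixed non-zero multiple of
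$\det(x)p_S(x^t)\cdot\det(g)p_T(g)$. So the map $\Phi$ for $\la^*$ is also
equivariant.
\end{proof}

\section{Ordinary Bideterminants in Characteristic 2}

We now show that the results of [C] do not extend without modification. In
part (iii) below, the two subspaces are consecutive terms of the filtration of
$\Q[O(n)]$ in [C], where shapes are ordered first by size and then by
dominance.

\begin{prop}\label{sharp}
(i) If 2 is not invertible in $R$, the $O(n)$-standard bideterminants $[S:T]$
are not a basis of $R[O(n)]$.

(ii) Let $n$ be even, $N=\binom n2$ and $\la=(1,1)$. Over a field of
characteristic 2, the bideterminants of shape $\la$ span a subspace of
dimension $(N-1)^2$ in the $N^2$-dimensional space $A(\le\la)/A(<\la)$.

(iii) Let $n$ be even, and let $Y_k$ be the intersection of $\Z[O(n)]$ with the
$\Q$-span of the minors of size at most $k$. Then $Y_2/Y_1$ is not the tensor
product of a left and a right $O(n)$-module which are free over $\Z$.
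\end{prop}
\begin{proof}
(i) By base change we may assume that $R$ is a field of characteristic 2. If
$n$ is even, the standard bideterminants $1$ and $\det$ are equal. If $n$ is
odd, the standard bideterminant $X(1,0)$ is zero, by the proof of Lemma
\ref{rho}.

(ii) Let $W$ be the lattice spanned by the $w_C$ with $\#C=2$. For
$C_0=\{\ov1,1\}$ we have $w_{C_0}=\theta$, and otherwise $w_C=v_C$. Since
$z_1=2\theta-z_2-\cdots-z_m$, the lattice $\bigwedge^2V$ has index 2 in $W$.
The map $\kappa$ identifies $A(\le\la)/A(<\la)$ over $\Z$ with $W\otimes W$, in
such a way that $\db CD$ and $[C:D]$ correspond to $w_C\otimes w_D$ and
$v_C\otimes v_D$. Now reduce modulo 2.

(iii) In the same way, $\kappa$ identifies $Y_2/Y_1$ with a sublattice of
$W\otimes W$. The minors, the functions $(v_C,\omega)$ and their transposes show
that this sublattice contains $2\theta\otimes\theta$, and contains
$w_C\otimes w_D$ unless $C=D=C_0$.

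Suppose that it contained $\theta\otimes\theta$. By (\ref{dickson}),
$\db{C_0}{C_0}$ is $(\theta,g\theta)-\det/4$ plus a constant. So $\Z[O(n)]$
would contain $\det/4$ plus a rational polynomial of degree at most 1. Taking
the component of weight 0 for the torus, it would contain $\det/4$ plus a
constant. But the values of such a function at $1$ and $\sigma$ differ by
$1/2$. Hence the sublattice has index 2.

On the other hand, $\bigwedge^2V$ is absolutely irreducible for $O(n)$ over
$\Q$. If the sublattice were a tensor product, then by Schur's lemma it would
be $W_1\otimes W_2$ for two lattices $W_1,W_2$ in $\Q\otimes W$. Its index in
$W\otimes W$ would then be the $N$-th power of a rational number, which 2 is
not.
\end{proof}

\section{The special orthogonal group and the group of similitudes}

Let $n=2m$, and let $C$ and $D$ be columns of length $m$. Put
$$\db CD_1=\frac{1-\eta(D)}2\db CD+
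\eta(D)\sum_{F\ne\emptyset}(-2)^{\#F-1}\db C{D_F},$$
and $\db CD_0=\db CD-\db CD_1$. For standard tableaux with $m$ rows, define
$\db ST_e$ by using $\db{S_1}{T_1}_e$ as the first factor of $\db ST$.

\begin{theorem}
For every $n\ge3$ and every commutative ring $R$, a basis of $R[SO(n)]$ is
given by the restrictions of the following functions: the $\db ST$, where $S$
and $T$ are standard of the same shape with fewer than $n/2$ rows; and, for
even $n$, the $\db ST_e$, where $e\in\{0,1\}$, $\la$ has $n/2$ rows, and
$S,T\in\cT_e(\la)$.
\end{theorem}
\begin{proof}
For odd $n$ this follows from Theorem \ref{basis} and the description of the
basis in $R[\mu_2]\otimes R[SO(n)]$ given in its proof. Let $n=2m$. Lemma
\ref{complement} with $k=m$ gives
$\det\cdot\,p_D=\eta(D)\sum_F(-2)^{\#F}p_{D_F}$. Hence by Lemma \ref{leading},
$$\db ST_1(x\tau g)=\tau^\la\,\delta(g)\,p_S(x^t)p_T(g)+\cdots,$$
and the same holds for $\db ST_0$ with $1-\delta(g)$ in place of $\delta(g)$.

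Given a relation on $SO(n,K)$, evaluate it at $x\tau g$ with
$\delta(x)=\delta(g)=e$, and take the coefficient of $\tau^\la$ for a maximal
shape $\la$. If $\la$ has $m$ rows, Theorem \ref{main}(iii) shows that the
coefficients of the $\db ST_e$ of this shape vanish. If $\la$ has fewer rows,
we use Theorem \ref{main}(i) and $p_T(\sigma g)=p_T(g)$. So the functions are
independent modulo every prime.

Each $\cT_e(\la)$ contains exactly half of the standard tableaux of shape
$\la$. Indeed, an involution exchanging it with its complement is given by
reflecting the last excursion of $T_1$ if there is one, and interchanging the
letters $\ov1$ and $1$ if there is none. This preserves standardness, by Lemma
\ref{paths}. So $\#\cT_e(\la)$ is the dimension of each of the two
$SO(n,\C)$-constituents of $V_\la$. We conclude by the dimension count used for
Theorem \ref{basis}.
\end{proof}

Finally, the coordinate ring $R[GO(n)]$ of the group of orthogonal similitudes
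is the quotient of $R[X(i,j),\gamma^{\pm1}]$ by the coefficients of
$Q(Xx)-\gamma Q(x)$. It is graded, with $X(i,j)$ of degree 1 and $\gamma$ of
degree 2. Since $\gamma$ is a unit, setting $\gamma=1$ maps the part of degree
$r$ isomorphically onto the part of $R[O(n)]$ on which $\mu_2$ acts by
$\zeta^r$. By (\ref{parity}), each $\db ST$ of shape $\la$ has a unique lift
$\db ST_{GO}$ of degree $|\la|$, obtained by multiplying each of its monomials
by the appropriate power of $\gamma$. Theorem \ref{basis} now gives the
following.

\begin{theorem}
For every commutative ring $R$, the functions $\gamma^k\db ST_{GO}$, where
$k\in\Z$ and $S$ and $T$ are $O(n)$-standard of the same shape, form a basis of
$R[GO(n)]$.
\end{theorem}

The lifts may involve negative powers of $\gamma$. So this theorem does not
give a basis of the smaller space of homogeneous polynomials of degree $r$ in
the $X(i,j)$ alone, which is treated in [C, Section 8] when 2 is invertible. We
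have not determined a basis of that space in characteristic 2.

\end{document}
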